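# Generators and torsion in Nakajima's convolution algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima constructed a homomorphism from a quantum loop algebra to the equivariant K-theory of the Steinberg variety of quiver varieties. He conjectured that this K-group is torsion-free, and he predicted that the homomorphism becomes surjective after a modification. We disprove the conjecture, already in type $A_5$. We prove the prediction: in every type ADE, the integral convolution algebra is generated by divided powers and tautological classes. For an arbitrary graph without edge loops we prove the corresponding surjectivity on the regular locus.

## 1. Introduction

Fix a finite graph without edge loops, with Kac–Moody algebra $\mathfrak g$, and a framing vector $w$. Let $\pi:\mathfrak M(v)\to\mathfrak M_0$ be the quiver varieties with framing $w$, and put
$$Z(v,v')=\mathfrak M(v)\times_{\mathfrak M_0}\mathfrak M(v'),\qquad G=G_w\times\mathbb C^*,\qquad K=\bigoplus_{v,v'}K^G(Z(v,v')).$$
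Convolution makes $K$ an algebra over $R=R(G)=R(G_w)[q^{\pm1}]$. Nakajima [N01] constructed a homomorphism $\Phi$ from the quantum loop algebra $U=U_q(L\mathfrak g)$ to $K\otimes_{\mathbb Z[q^{\pm1}]}\mathbb Q(q)$, completed if $\mathfrak g$ is infinite-dimensional. It maps the integral form $U^{\mathbb Z}$ to $K/\text{torsion}$, where torsion is taken over $\mathbb Z[q^{\pm1}]$.

He left two problems open.

1. **Torsion-freeness.** The group $K$ should be torsion-free. This is stated as an expectation in [N01, Introduction], and as a conjecture, for affine graphs, in [N02, §6].
2. **Surjectivity.** The map $\Phi$ is not surjective, but a "modification" of $U^{\mathbb Z}$ should surject onto $K^G(Z^{\rm reg})/\text{torsion}$ for a "suitable subset" $Z^{\rm reg}$ [N01, Remark 12.2.2].

### Previous results

For cotangent bundles of flag varieties the situation is well understood.

* The classical Steinberg variety gives the affine Hecke algebra [KL, CG].
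* For $w=d\omega_1$ in type A, surjectivity over $\mathbb C(q)$ from the quantum loop algebra of $\mathfrak{gl}_n$ is due to Ginzburg and Vasserot [GV, V].
* Luo, Xu and Yang [LXY] treat partial flag varieties of every type. They show that the convolution algebra is free over the representation ring and is an affine $q$-Schur algebra over $\mathbb Z[q^{\pm1}]$. See [LSX] for recent surjectivity results in type C.

Less is known for general quiver varieties. Nakajima proved the analogue of the surjectivity statement in top homology [N98, §10]. He also proved that the K-theory of the central fibres is a cyclic module [N01, Proposition 12.3.2]; an integral Chow version is in [HMSW]. Fujita [F] described the completions of $K$ at special central characters attached to Dynkin quivers. Torsion-freeness is known for certain K-theoretic Hall algebras [VV1], but work on the convolution algebras still divides by torsion, as in [VV2]. To my knowledge, neither problem has been settled.

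### New results

The tautological classes, the divided-power classes $E_i^{(n)},F_i^{(n)}$, and the open subset $Z^{\rm reg}$ are defined in §2. In type ADE, $Z^{\rm reg}=Z$.

**Theorem A.** *Let $\mathcal A\subset K$ be the subring generated by the tautological classes and all $E_i^{(n)},F_i^{(n)}$.*

1. *For every graph without edge loops and all $w,v,v'$, the restriction map*
$$\mathcal A\cap K^G(Z(v,v'))\longrightarrow K^G(Z^{\rm reg}(v,v'))$$
*is surjective.*
2. *In type ADE, $K=\mathcal A$. In particular, $K/\mathrm{torsion}$ is generated by $\Phi(U^{\mathbb Z})$ and the tautological classes.*
3. *In type ADE, $\Phi$ induces a surjection $R(G_w)\otimes_{\mathbb Z}U\to K\otimes\mathbb Q(q)$.*

Thus a modification that works is to adjoin the tautological classes to the Cartan part. No quotient by torsion is needed in (1) or in the equality $K=\mathcal A$. Outside type ADE, (1) is a surjection of $R$-modules; we do not claim a product on $K^G(Z^{\rm reg})$.

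**Theorem B.** *The torsion-freeness conjecture is false.*

1. *Let $\zeta\in\mathbb C^*$ be such that $\zeta^2$ has finite order $\ell\ge2$. In type $A_{4\ell-3}$ with $w=2\omega_{2\ell-1}$, the group $K$ contains a class that is killed by $1-q^{2\ell}$, but by no $f\in\mathbb Z[q^{\pm1}]$ with $f(\zeta)\neq0$.*
2. *In type $A_5$ with $w=4\omega_3$, the group $K$ contains an $R$-torsion class whose image in $K\otimes\mathbb Q(q)$ is nonzero.*

The smallest case of (1) is $A_5$ with $w=2\omega_3$. Extending dimension vectors by zero gives counterexamples for every graph containing $A_5$ as a full subgraph. These include $A_n$ ($n\ge5$), $D_n$ ($n\ge6$), $E_6,E_7,E_8$, and their affine extensions.

The module $\bigoplus_vK^G(\mathfrak M(v))$ is $R$-free [N01, Theorem 7.3.5]. So (2) shows that $K$ need not act faithfully on it, even over $\mathbb Q(q)$.

Roots of unity are necessary in (1):

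**Proposition C.** *If $\zeta\in\mathbb C^*$ is not a root of unity, then $q-\zeta$ acts injectively on $K\otimes_{\mathbb Z}\mathbb C$, for every graph and every $w$.*

We do not decide whether torsion occurs at $\zeta=\pm1$, or in types $A_2,A_3,A_4,D_4,D_5$.

### Method

The idea, which resembles that of [LXY, §5], is to replace a cellular fibration by a leading-term calculation. One convolves with a correspondence that becomes a fibre bundle over an open stratum, restricts to that stratum, and argues by triangularity.

We apply this to both factors of $Z(v,v')$, using the strata from [N01, Proposition 12.3.2]. What remains is an open part of the diagonal, which we handle by a variant of the argument of McGerty and Nevins [MN].

The proof in [LXY] then uses freeness to embed the algebra in its localization. Theorem B shows that this step fails for quiver varieties. Our torsion class compares the two orders in which one can multiply two non-commuting unipotent subgroups of a loop group.

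## 2. Conventions and cited facts

All varieties are complex. We write $K^G(\,\cdot\,)$ for the Grothendieck group of equivariant coherent sheaves, which depends only on the reduced structure. We use its standard properties [CG, Chapter 5]. In particular, for $Y\subset X$ closed and $G$-stable, the sequence
$$K^G(Y)\to K^G(X)\to K^G(X\setminus Y)\to0\tag{2.1}$$
is exact.

We also use Thomason's localization theorem [T, Théorème 2.1].

**(L)** If a torus $T$ acts on a variety $X$ and $\gamma\in T$, then $K^T(X^\gamma)\to K^T(X)$ becomes an isomorphism after inverting all $f\in R(T)$ with $f(\gamma)\ne0$.

### Quiver varieties

We follow [N01, §2]. Let $I$ be the vertex set. A framed representation $x=(V,B,a,b)$ consists of an $I$-graded space $V$, maps $B_h$ along the oriented edges, and maps $a_i:W_i\to V_i$ and $b_i:V_i\to W_i$. These satisfy
$$\sum_{\mathrm{in}(h)=i}\mathrm{sgn}(h)B_hB_{\bar h}+a_ib_i=0 .$$
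It is *stable* if $\ker b$ contains no nonzero $B$-invariant graded subspace.

The variety $\mathfrak M(v)$ is the quotient of the stable representations of dimension $v$ by the free action of $G_v=\prod GL(V_i)$. It is smooth, and its dimension is that of the space of all triples $(B,a,b)$ minus $2\dim G_v$. An element $(s,t)\in G$ sends $(a,b)$ to $(tas^{-1},tsb)$. It scales $B_h$ and $B_{\bar h}$ by powers of $t$ with product $t^2$, and both powers equal $t$ on a simple edge.

Let $x^\circ\subset x$ be the subrepresentation generated by the image of $a$. The map $\pi$ records the semisimplification of $x$, disregarding one-dimensional unframed summands [N98, §3].

Call $x$ *regular* if all composition factors of $x/x^\circ$ are one-dimensional. For regular $x$ and $x'$,
$$\pi(x)=\pi(x')\iff x^\circ\cong x'^\circ.\tag{2.2}$$
In type ADE every point is regular, because every module over the preprojective algebra is nilpotent.

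Let $Z^{\rm reg}(v,v')$ be the largest open subset of $Z(v,v')$ consisting of pairs of regular points. Let $O(v)\subset\mathfrak M(v)$ be the open subset where $x=x^\circ$.

The *tautological classes* are the elements in the image of $R(G_v\times G)\to K^G(\mathfrak M(v))$. We view them in $K$ through the diagonal embedding, which is a ring homomorphism. They include the idempotents $1_v$ and the classes of the tautological bundles $\mathcal V_i$.

### Hecke correspondences

Let $\varepsilon_i(x)$ be the codimension in $V_i$ of the sum of the images of all maps into $V_i$. Write $\mathfrak M_{i,n}(v)$ for the locus $\varepsilon_i=n$. The locus $\varepsilon_i\le n$ is open.

Put $\bar v=v-n\mathbf e_i$. The Hecke correspondence $\mathfrak P\subset Z(v,\bar v)$ consists of pairs $(x,\bar x)$ in which $\bar x$ is a subrepresentation of $x$ containing the image of $a$. It carries the rank $n$ bundle $\mathcal S=\mathcal V_i/\bar{\mathcal V}_i$. We use three results of Nakajima.

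**(N1)** [N01, Proposition 5.4.3]. Over the open set $\{\varepsilon_i(x)\le n\}$, the correspondence $\mathfrak P$ is the graph of an equivariant Grassmann bundle
$$p:\mathfrak M_{i,n}(v)\to\mathfrak M_{i,0}(\bar v).$$
Its tautological subbundle is $\mathcal S$, up to a power of $q$.

**(N2)** [N01, Theorem 12.2.1 and its proof]; see also [CKL, §3]. Up to sign, the components of $\Phi(f_{i,0}^{(n)})$ and $\Phi(e_{i,0}^{(n)})$ are represented by equivariant line bundles on the varieties $\mathfrak P$ and their transposes. We denote the classes of these line bundles in $K$ by $F_i^{(n)}$ and $E_i^{(n)}$. The particular line bundles will not matter.

**(N3)** [N01, §9]. The element $\Phi(q^h)$ is $\sum_v q^{\langle h,w-v\rangle}1_v$. In type ADE, for $m\neq0$, the element $\Phi(h_{i,m})1_v$ is a nonzero $\mathbb Q(q)$-multiple of the tautological class
$$\Psi^m\Big(W_i-(q+q^{-1})\mathcal V_i+\sum_{j\sim i}\mathcal V_j\Big),$$
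where $\Psi^m$ is the Adams operation.

## 3. Tautological classes on $O(v)$

The next lemma follows the method of [MN]. A torus-equivariant statement for $\mathfrak M(v)$ is [HMSW, Lemma 5.1]. We need the full group $G$ but only the open set $O(v)$, where there is a short proof.

**Lemma 3.1.** *The map $R(G_v\times G)\to K^G(O(v))$ is surjective.*

*Proof.* Write $O=O(v)$. Add a vertex $\infty$ with $V_\infty=\mathbb C$, and use bases of the $W_i$ to regard $a$ and $b$ as arrows from and to $\infty$. In this proof $B$ denotes the collection of all arrows. The points of $O$ are exactly the simple representations.

For spaces graded by $I\cup\{\infty\}$, let $\mathsf L(V,V')$ be the space of graded maps, and $\mathsf L_I(V,V')$ the subspace of those vanishing at $\infty$. Put
$$\mathsf E(V,V')=\bigoplus_h\mathrm{Hom}(V_{\mathrm{out}(h)},V'_{\mathrm{in}(h)}),\qquad \mu(C,C')=\Big(\sum_{\mathrm{in}(h)=i}\mathrm{sgn}(h)C_hC'_{\bar h}\Big)_{i\in I}.$$
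The defining relation is $\mu(B,B)=0$.

*Step 1: a compactification.* Consider triples $M=(M_0,M_1,M_2)$ of graded spaces of dimension $(v,1)$, with maps
$$B'\in\mathsf E(M_0,M_1),\quad B''\in\mathsf E(M_1,M_2),\quad u'\in\mathsf L(M_0,M_1),\quad u''\in\mathsf L(M_1,M_2)$$
satisfying $B''u'=u''B'$ and $\mu(B'',B')=0$. These are representations of an acyclic quiver with relations. A point $x\in O$ gives such a representation $\tilde x=(V,V,V)$, with $B'=B''=B$ and $u'=u''=1$.

A subrepresentation $S$ of $\tilde x$ has $S_0\subset S_1\subset S_2$ and $BS_0\subset S_1$. Since $x$ is simple,
$$\theta_0(S):=\dim S_2-\dim S_0\ge1$$
whenever $S$ is proper and nonzero.

The dimension vector of $M$ is indivisible. So we can choose a small rational perturbation $\theta$ of $\theta_0$ that vanishes on this vector and on no smaller nonzero dimension vector. Every $\tilde x$ remains $\theta$-stable.

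By King [Ki], the $\theta$-stable representations have a projective fine moduli scheme $\bar O$. It is the quotient of the stable locus by a free action of the group $G'$ of base changes acting trivially on $M_{0,\infty}=\mathbb C$. Let $G$ act on $B',B''$ as on $B$, and trivially on $u',u''$. Then $x\mapsto\tilde x$ identifies $O$ equivariantly with the open subscheme of $\bar O$ where $u',u''$ are invertible and $(u')^{-1}B'$ is simple.

*Step 2: the graph of this embedding.* On $O\times\bar O$ consider
$$\mathsf L(V,M_0)\xrightarrow{\ \sigma\ }\mathsf E(V,M_1)\xrightarrow{\ \tau\ }\mathsf L_I(V,M_2),$$
$$\sigma(f)=B'f-u'fB,\qquad \tau(C)=\mu(B'',C)+u''\mu(C,B).$$
The relations give $\tau\sigma=0$. The three terms are associated with representations of $G_v\times G'\times G$, for which the maps are equivariant.

If $\sigma(f)=0$, then $(f,u'f,u''u'f)$ is a morphism $\tilde x\to M$. If $f\in\mathsf L_I(M_2,V)$ annihilates $\operatorname{im}\tau$ under the trace pairing, then $fB''=Bfu''$, so $(fu''u',fu'',f)$ is a morphism $M\to\tilde x$.

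A nonzero morphism between $\theta$-stable representations is an isomorphism, so it cannot vanish at $\infty$. Hence, in every fibre, $\sigma$ is injective on $\mathsf L_I$ and $\tau$ is surjective. Therefore
$$\mathcal H=\ker\tau/\sigma(\mathsf L_I)$$
is a vector bundle of rank $\dim O$.

The identity map at $\infty$ gives an invariant section $\sigma(1_\infty)$ of $\mathcal H$. Its zero scheme is the locus where there is a necessarily unique $f$ with $f_\infty=1$ and $\sigma(f)=0$. Such an $f$ gives an isomorphism of families $\tilde x\cong M$. So the zero scheme is the diagonal of the smooth open subset $O\times O$, and the Koszul complex $\Lambda^\bullet\mathcal H^*$ resolves it.

*Step 3.* Given $\xi\in K^G(O)$, extend it to $\bar\xi\in K^G(\bar O)$. By Step 2,
$$\xi=p_{1*}\big(\lambda_{-1}(\mathcal H^*)\cdot p_2^*\bar\xi\big).$$
The class of $\mathcal H^*$ comes from the $\lambda$-ring $R(G_v\times G'\times G)$, and hence so do its exterior powers. Thus $\lambda_{-1}(\mathcal H^*)=\sum_j y_j\boxtimes y'_j$ with each $y_j$ tautological. It follows that
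$$\xi=\sum_j\chi(\bar O,y_j'\bar\xi)\,y_j,$$
and the coefficients lie in $R$ because $\bar O$ is projective. ∎

## 4. Proof of Theorem A

For a subset $Y\subset Z(v,v')$, write $Y_{i,n}$, $Y_{i,\le n}$ and $Y_{i,\ge n}$ for the loci defined by the value of $\varepsilon_i$ on the first factor. Since $\pi\circ p=\pi$, (N1) gives a Grassmann bundle
$$p:Z(v,v')_{i,n}\to Z(\bar v,v')_{i,0}.$$
Let $\mathcal L$ be the line bundle on $\mathfrak P$ defining $F_i^{(n)}$, and let $\mathbb S_\lambda$ denote a Schur functor.

**Lemma 4.1 (leading terms).** *The class $F_\lambda=[\mathcal L\otimes\mathbb S_\lambda\mathcal S]$ lies in $\mathcal A$. For $\eta\in K^G(Z(\bar v,v'))$, the restriction of $F_\lambda\star\eta$ to $Z(v,v')_{i,\le n}$ is the direct image of*
$$\mathcal L\otimes\mathbb S_\lambda\mathcal S\otimes p^*\eta$$
*from the closed subset $Z(v,v')_{i,n}$.*

*Proof.* Since $[\mathcal S]=[\mathcal V_i]-[\bar{\mathcal V}_i]$, the class $[\mathbb S_\lambda\mathcal S]$ is an integer polynomial in the exterior powers of $\mathcal V_i$ and $\bar{\mathcal V}_i$. So $F_\lambda$ is a sum of products $y\star F_i^{(n)}\star y'$ with $y,y'$ tautological.

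By flat base change, convolution commutes with restriction to an open subset of the outer factor $\mathfrak M(v)$; compare [LXY, Lemma 5.1]. Over $\{\varepsilon_i\le n\}$ the correspondence is the graph of the smooth map $p$. Convolution is then flat pullback along $p$, tensor product with the bundle, and direct image under the closed embedding. ∎

For any equivariant Grassmann bundle $p$, the K-group of the total space is spanned by the classes $\mathbb S_\lambda\mathcal S\otimes p^*\eta$. This follows from the Koszul resolution of the relative diagonal and the Cauchy formula, and does not require a smooth base. It remains true after multiplying all these classes by a fixed line bundle.

*Proof of (1).* We use induction on $|v|+|v'|$. Put $Y=Z^{\rm reg}(v,v')$, and let $\mathcal B\subset K^G(Y)$ be the image of $\mathcal A\cap K^G(Z(v,v'))$.

**Claim.** For every $i$ and every $n\ge1$, the image of $K^G(Y_{i,\ge n})$ lies in $\mathcal B$.

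We prove this by descending induction on $n$. For $n>v_i$ the set is empty.

Let $\xi\in K^G(Y_{i,\ge n})$. The map $p$ is open and preserves regularity, so $p(Y_{i,n})$ is an open subset of $Z^{\rm reg}(\bar v,v')$. Moreover, $Y_{i,n}$ is open in the Grassmann bundle over $p(Y_{i,n})$. By (2.1) and the spanning statement,
$$\xi|_{Y_{i,n}}=\sum_\lambda\mathcal L\otimes\mathbb S_\lambda\mathcal S\otimes p^*\eta_\lambda,\qquad \eta_\lambda\in K^G(p(Y_{i,n})).$$

By the outer induction and (2.1), each $\eta_\lambda$ lifts to some $\tilde\eta_\lambda\in\mathcal A\cap K^G(Z(\bar v,v'))$. By Lemma 4.1, the element $\sum F_\lambda\star\tilde\eta_\lambda$ of $\mathcal A$ agrees with the direct image of $\xi$ on $Y_{i,\le n}$. By (2.1), their difference in $K^G(Y)$ comes from $Y_{i,\ge n+1}$. This proves the claim.

The same argument applies to the second factor, using the $E_i^{(n)}$. Let $Y'\subset Y$ be the closed set where some $\varepsilon_i(x)$ or some $\varepsilon_i(x')$ is positive. The K-group of a finite union of closed invariant subsets is spanned by the images of their K-groups. So $\mathcal B$ contains the image of $K^G(Y')$.

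It remains to show that $\mathcal B$ surjects onto $K^G(Y\setminus Y')$. If $x$ is regular and $x\ne x^\circ$, then $x/x^\circ$ has a one-dimensional quotient, so some $\varepsilon_i(x)$ is positive. By (2.2), every $(x,x')\in Y\setminus Y'$ therefore satisfies
$$x=x^\circ\cong x'^\circ=x'.$$
So $Y\setminus Y'$ is empty if $v\ne v'$, and is open in the diagonal of $O(v)$ if $v=v'$. By Lemma 3.1, its K-group consists of restrictions of tautological classes. ∎

*Proof of (2).* In type ADE we have $Z^{\rm reg}=Z$. Apply (1) and (N2). ∎

*Proof of (3).* Only finitely many $\mathfrak M(v)$ are nonempty, and their weights $w-v$ are distinct. By (N3) and interpolation, the image contains every $1_v$. By (N2), it then contains all $E_i^{(n)}$ and $F_i^{(n)}$.

Since the image contains $R(G_w)$, (N3) shows that it contains
$$\Big((q^m+q^{-m})\Psi^m\mathcal V_i-\sum_{j\sim i}\Psi^m\mathcal V_j\Big)1_v\qquad(m\ne0).$$
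The coefficient matrix is $(q^m+q^{-m})\mathrm{Id}$ minus the adjacency matrix, which is invertible over $\mathbb Q(q)$. Hence the image contains every $(\Psi^m\mathcal V_i)1_v$.

The positive and negative power sums generate $R(G_v)\otimes\mathbb Q$. So the image contains all tautological classes, and (2) finishes the proof. ∎

## 5. A lattice model

Fix $r,k\ge1$ and put $N=2k$. Consider type $A_{N-1}$ with
$$w=2r\,\omega_k,\qquad v_j=r\min(j,N-j).$$
Write $W=\mathbb C^{2r}$, $\mathfrak M=\mathfrak M(v)$ and $Z=Z(v,v)$.

Let $L_0=W[z]$, and let $P\subset L_0$ be the polynomials of degree less than $k$. Let $\mathcal X$ be the variety of chains of $\mathbb C[z]$-modules
$$L_0\supset L_1\supset\dots\supset L_N,\qquad zL_j\subset L_{j+1},\qquad\dim L_j/L_{j+1}=r.$$
It is a tower of Grassmann bundles, so it is smooth and projective.

Let $\mathcal X^\circ$ be the open subset where $L_0=P\oplus L_N$. By division with remainder, this condition holds exactly when $L_N=QL_0$ for a monic matrix polynomial $Q\in\mathrm{End}(W)[z]$ of degree $k$. This $Q$ is unique. Put
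$$g=z^{-k}Q\in1+z^{-1}\mathrm{End}(W)[z^{-1}].$$
Then $g$ is a morphism from $\mathcal X^\circ$ to an affine space. It is proper, because its graph is cut out of the product of $\mathcal X$ with that affine space by the closed condition $QW\subset L_N$.

Let $(s,t)\in G$ act on $W[z^{\pm1}]$ by $f(z)\mapsto sf(t^{-2}z)$.

The following is a special case of the isomorphisms of Maffei [Ma] and Mirković–Vybornov [MV]. We include a proof because we need the group action.

**Lemma 5.1.** *There is a $G$-equivariant isomorphism $\mathfrak M\cong\mathcal X^\circ$ under which*
$$Z=\{(L,L'):g(L)=g(L')\}.$$

*Proof.* Write the arrows as $A_j:V_j\to V_{j+1}$ and $B_j:V_{j+1}\to V_j$, with $V_0=V_N=0$. Choose signs so that the relations are
$$B_jA_j-A_{j-1}B_{j-1}=\delta_{jk}\,ab.$$

The maps $A_j$ with $j<k$ are injective. Indeed, if $A_{j-1}$ is injective, the relation shows that $B_{j-1}$ kills $\ker A_j$, so $\ker A_j=0$ by stability. Symmetrically, the maps $B_j$ with $j\ge k$ are injective. We may thus regard every $V_j$ as a subspace of $V_k$.

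The remaining arrows are restrictions of
$$J=A_{k-1}B_{k-1}\qquad\text{and}\qquad J'=B_kA_k=J+ab.$$
Here $JV_j\subset V_{j-1}$ for $j\le k$, and $J'V_j\subset V_{j+1}$ for $j\ge k$. In particular $J^k=0$.

Define $\iota:V_k\to P$ by
$$\iota(u)=\sum_{m=0}^{k-1}b(J^mu)\,z^{k-1-m}.$$
Its kernel lies in $\ker b$ and is preserved by $J$, hence also by $J'$. Its intersections with the $V_j$ form a subrepresentation, so it is zero by stability.

Identify $V_k$ with its image in $P$. Then $b$ takes the coefficient of $z^{k-1}$, and $a:W\to P$ is a matrix polynomial of degree less than $k$. With $Q=z^k-a$ we have
$$Ju=zu-z^kb(u),\qquad J'u=zu-Q\,b(u).\tag{5.1}$$
Set
$$L_j=z^{j-k}(V_j+z^kL_0)\quad(j\le k),\qquad L_j=V_j+QL_0\quad(j\ge k).$$
By (5.1), these are $\mathbb C[z]$-modules with the required inclusions and codimensions. The two definitions of $L_k$ agree because $(z^k-Q)W\subset V_k$. This defines a morphism $\mathfrak M\to\mathcal X^\circ$.

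Conversely, given a chain, put $V_j=P\cap z^{k-j}L_j$ for $j\le k$ and $V_j=P\cap L_j$ for $j\ge k$. Let $b$ be the top coefficient, put $a=z^k-Q$, and define the remaining arrows by (5.1). The image of $a$ lies in $V_k$ because $z^kL_0+L_N\subset L_k$. The representation is stable because a $J$-invariant subspace of $P$ on which $b$ vanishes is zero. This gives the inverse morphism.

Acting by $(s,t)$ replaces $\iota(u)(z)$ by $t^{2k-1}s\,\iota(u)(t^{-2}z)$, and $Q(z)$ by $t^{2k}sQ(t^{-2}z)s^{-1}$. This proves equivariance.

Finally, the lower coefficients of $Q$ are the maps $-bJ^ma$, which depend only on $x^\circ$. Conversely, $Q$ determines $x^\circ$. Its $k$-th space $V_k^\circ$ is the smallest subspace of $P$ containing $aW$ and invariant under the operators (5.1), and its other spaces are $J^{k-j}V_k^\circ$ and $J'^{\,j-k}V_k^\circ$. Now apply (2.2). ∎

## 6. Torsion classes

### 6.1. Two families of chains

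Fix $\ell\ge2$, and put $n=\ell-1$ and $k=2\ell-1$, so that $N=4\ell-2$. Write $W=W'\oplus W''$, where $W'$ and $W''$ are coordinate subspaces of dimension $r$.

Let $T\subset G$ be the product of the diagonal torus and $\mathbb C^*$. It acts on matrices over $\mathbb C[z^{\pm1}]$ by $f(z)\mapsto sf(t^{-2}z)s^{-1}$. For $\gamma\in T$ define the $T$-modules
$$X=\big(\mathrm{Hom}(W',W'')z^{-1}\big)^\gamma,\qquad Y=\big(\mathrm{Hom}(W'',W')z^{-n}\big)^\gamma.$$
The sets $1+X$ and $1+Y$ are groups, isomorphic to the additive groups $X$ and $Y$. Put
$$\Sigma_\alpha=(1+X)(1+Y)(1+X),\qquad\Sigma_\beta=(1+Y)(1+X)(1+Y).$$

We make two assumptions, which will be verified in §6.3.

* **(H1)** For $-n<h<1$, the space $\mathrm{Hom}(W',W'')z^{-h}$ has no nonzero $\gamma$-fixed vector. The same then holds for its dual $\mathrm{Hom}(W'',W')z^{h}$.
* **(H2)** We have $\dim Y=1$ and $\Sigma_\beta\not\subset\overline{\Sigma_\alpha}$.

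Say that the lattice $z^iW'[z]\oplus z^jW''[z]$ has *height* $i-j$. The group $1+X$ preserves the lattices of height $1$, and $1+Y$ preserves those of height $-n$.

A walk on $\mathbb Z$ from $0$ to $0$, with $N$ steps $\pm1$, defines a chain of such lattices from $L_0$ to $z^kL_0$. This chain is a $T$-fixed point of $\mathfrak M$. Consider the following two walks, in which each arrow denotes a monotone run:
$$\alpha:\quad \ell-2\text{ copies of }(0\to-1\to0),\ \text{ then }\ 0\to1\to-n\to1\to0;$$
$$\beta:\quad 0\to-n\to1\to-n\to0.$$
Each has $4\ell-2$ steps.

We bend these chains at their extreme heights, as in the gallery model for Bott–Samelson varieties [GL]. Let $(\Lambda_j)$ be the chain of $\alpha$, and let $j_1<j_2<j_3$ be the times at which it has heights $1,-n,1$. For $(c_1,d,c_2)\in X\times Y\times X$, put
$$L_j=\begin{cases}\Lambda_j,&j\le j_1,\\(1+c_1)\Lambda_j,&j_1\le j\le j_2,\\(1+c_1)(1+d)\Lambda_j,&j_2\le j\le j_3,\\(1+c_1)(1+d)(1+c_2)\Lambda_j,&j_3\le j.\end{cases}$$
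The formulas agree at $j_1,j_2,j_3$, so this is a point of $\mathcal X$. Since $L_N\subset L_0$, the matrix $z^k(1+c_1)(1+d)(1+c_2)$ is a polynomial, monic of degree $k$. So the point lies in $\mathcal X^\circ$.

The same construction applies to $\beta$. We obtain $T$-equivariant morphisms
$$\varphi_\alpha:X\times Y\times X\to\mathfrak M^\gamma,\qquad g\varphi_\alpha(c_1,d,c_2)=(1+c_1)(1+d)(1+c_2),$$
$$\varphi_\beta:Y\times X\times Y\to\mathfrak M^\gamma,\qquad g\varphi_\beta(d_1,c,d_2)=(1+d_1)(1+c)(1+d_2).$$

Both are injective. For example, $L_{j_1+1}/zL_{j_1}$ is the graph of $c_1$, and the other parameters are recovered successively in the same way.

Let $M_\alpha$ and $M_\beta$ be the connected components of $\mathfrak M^\gamma$ containing the images of $\varphi_\alpha$ and $\varphi_\beta$.

**Lemma 6.1.** *We have $g(M_\alpha)\subset\overline{\Sigma_\alpha}$ and $g(M_\beta)\subset\overline{\Sigma_\beta}$.*

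*Proof.* The tangent space of $\mathcal X$ at the chain $(\Lambda_j)$ of a walk has a $T$-stable filtration with quotients
$$\mathrm{Hom}(\Lambda_{j+1}/z\Lambda_j,\ \Lambda_j/\Lambda_{j+1}).$$
A downward step from height $h$ contributes $\mathrm{Hom}(W',W'')z^{-h}$. An upward step from height $h$ contributes $\mathrm{Hom}(W'',W')z^h$.

By (H1), for $\alpha$ and $\beta$ only the steps from heights $1$ and $-n$ contribute $\gamma$-fixed vectors. They contribute $X$ and $Y$ respectively.

The fixed locus $\mathfrak M^\gamma$ is smooth. Hence $M_\alpha$ and $M_\beta$ are irreducible, of dimensions $2\dim X+\dim Y$ and $\dim X+2\dim Y$. The injective maps $\varphi_\alpha$ and $\varphi_\beta$ therefore have dense images in them. ∎

### 6.2. The class

Define $T$-equivariant maps $\delta_1,\delta_2:X\times Y\to Z^\gamma$ by
$$\delta_1(c,d)=\big(\varphi_\alpha(c,d,0),\ \varphi_\beta(0,c,d)\big),\qquad \delta_2(c,d)=\big(\varphi_\alpha(0,d,c),\ \varphi_\beta(d,c,0)\big).$$
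They land in $Z$ by Lemma 5.1. Indeed, $g$ equals $(1+c)(1+d)$ on both entries of $\delta_1$, and $(1+d)(1+c)$ on both entries of $\delta_2$.

In either product, the two off-diagonal blocks are $c$ and $d$. Thus $\delta_i$ and $g\delta_i$ have left inverses, and so are closed embeddings. Let $D_i$ be the image of $\delta_i$, and put
$$\xi=[\mathcal O_{D_1}]-[\mathcal O_{D_2}]\in K^T(Z).$$

**Proposition 6.2.**

1. *Both $\lambda_{-1}(X^*)$ and $\lambda_{-1}(Y^*)$ kill $\xi$.*
2. *If $f\in R(T)$ kills $\xi$, then $f(\gamma)=0$.*

*Proof of (1).* The Koszul complex of $X\times0\subset X\times Y$ gives
$$\lambda_{-1}(Y^*)\,\xi=[\mathcal O_{\delta_1(X\times0)}]-[\mathcal O_{\delta_2(X\times0)}].$$
Let $T$ act trivially on $\mathbb A^1$, and consider
$$\mathbb A^1\times X\to\mathbb A^1\times Z,\qquad(u,c)\mapsto\Big(u,\ \varphi_\alpha\big(uc,0,(1-u)c\big),\ \varphi_\beta(0,c,0)\Big).$$
Both chains have $g=1+c$. So this map is well defined and is an equivariant closed embedding.

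Its image is flat over $\mathbb A^1$, with fibre $\delta_1(X\times0)$ at $u=1$ and fibre $\delta_2(X\times0)$ at $u=0$. By homotopy invariance, the two fibres have the same class. Hence $\lambda_{-1}(Y^*)\xi=0$.

For $\lambda_{-1}(X^*)$, use instead the family $\big(\varphi_\alpha(0,d,0),\ \varphi_\beta((1-u)d,0,ud)\big)$.

*Proof of (2).* Put $\Sigma=\overline{\Sigma_\alpha}\cap\overline{\Sigma_\beta}$. The variety $\overline{\Sigma_\beta}$ is irreducible. By (H2), its dimension is at most $\dim X+2$, and $\Sigma$ is a proper closed subset of it. So $\dim\Sigma\le\dim X+1$.

It follows that
$$g(D_1)=(1+X)(1+Y)\qquad\text{and}\qquad g(D_2)=(1+Y)(1+X)$$
are irreducible components of $\Sigma$. They are distinct, since otherwise $\Sigma_\beta=(1+X)(1+Y)\subset\Sigma_\alpha$. Let $\eta$ be the generic point of $g(D_1)$.

The set $C=Z\cap(M_\alpha\times M_\beta)$ is open and closed in $Z^\gamma$, and it contains $D_1$ and $D_2$. By Lemma 6.1, $g$ restricts to a proper map $C\to\Sigma$.

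A $T$-equivariant coherent sheaf $\mathcal F$ on $Z^\gamma$ is a finite direct sum of $\gamma$-eigensheaves $\mathcal F_\kappa$, with $\kappa\in\mathbb C^*$. Define
$$\nu(\mathcal F)=\sum_{\kappa,\,i}(-1)^i\,\kappa\cdot\mathrm{length}_\eta\,R^ig_*(\mathcal F_\kappa|_C).$$
The lengths are finite because $\eta$ is the generic point of a component of $\Sigma$. This gives an additive map $\nu:K^T(Z^\gamma)\to\mathbb C$ satisfying $\nu(fy)=f(\gamma)\nu(y)$ for $f\in R(T)$.

Let $\xi'=[\mathcal O_{D_1}]-[\mathcal O_{D_2}]$, now taken in $K^T(Z^\gamma)$. The map $g$ embeds each $D_i$, and $\eta\notin g(D_2)$. So $\nu(\xi')=1$.

Suppose that $f\xi=0$. By (L), there is $f'\in R(T)$ with $f'(\gamma)\ne0$ and $f'f\xi'=0$. Applying $\nu$ gives $f(\gamma)=0$. ∎

We now pass from $T$ to $G$. Let $\mathrm{Fl}(W)$ be the variety of complete flags in $W$. Induction and the projective bundle theorem give isomorphisms of $R$-modules
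$$K^T(Z)\cong K^G(\mathrm{Fl}(W)\times Z)\cong K^G(Z)^{\oplus(2r)!}.$$
The ideal $\mathrm{Ann}_R(\xi)$ is the intersection of the annihilators of the finitely many components of $\xi$. It lies in the prime ideal $\{f\in R:f(\gamma)=0\}$. Hence some component $\xi_G\in K^G(Z)$ satisfies
$$\mathrm{Ann}_R(\xi)\ \subset\ \mathrm{Ann}_R(\xi_G)\ \subset\ \{f\in R:f(\gamma)=0\}.\tag{6.1}$$

### 6.3. Proof of Theorem B

Let $e_i$ be the standard basis of $W$, and let $e_{ij}$ be the matrix units. The torus acts on $e_{ij}z^{-h}$ by the character $s_is_j^{-1}q^{2h}$, where $q$ is the character $t$.

**Part (1).** Take $r=1$, $W'=\mathbb Ce_1$, $W''=\mathbb Ce_2$, and
$$\gamma=(\mathrm{diag}(\zeta^2,1),\zeta).$$
The vector $e_{21}z^{-h}$ is fixed exactly when $h\equiv1\pmod\ell$. Since $-n=1-\ell$, (H1) holds. We have
$$X=\mathbb Ce_{21}z^{-1},\qquad Y=\mathbb Ce_{12}z^{-n}.$$
Their characters $\chi_X$ and $\chi_Y$ satisfy $\chi_X\chi_Y=q^{2\ell}$.

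The upper right block of $(1+c_1)(1+d)(1+c_2)$ is $d$, which is a scalar multiple of $z^{-n}$. The upper right block of $(1+d_1)(1+c)(1+d_2)$ is $d_1+d_2+d_1cd_2$, which in general has a nonzero term in $z^{-2n-1}$. So (H2) holds.

By Proposition 6.2(1), both $\chi_X$ and $\chi_Y$ fix $\xi$. Hence $(1-q^{2\ell})\xi=0$. By (6.1), the class $\xi_G$ has the required properties.

**Part (2).** Take $r=2$ and $\ell=2$, with $W'=\langle e_1,e_3\rangle$ and $W''=\langle e_2,e_4\rangle$. Choose a transcendental number $\zeta$, and put
$$\gamma=(\mathrm{diag}(\zeta^{-2},\zeta^{-4},\zeta^{-6},\zeta^{-8}),\zeta).$$
The vector $e_{ij}z^{-h}$ is fixed exactly when $h=i-j$. So (H1), which now concerns only $h=0$, holds. We have
$$X=\langle e_{21}z^{-1},e_{43}z^{-1}\rangle,\qquad Y=\mathbb Ce_{32}z^{-1}.$$

Consider the minor with rows $3,4$ and columns $1,2$. The elements of $1+X$ are block diagonal for the partition $\{1,2\},\{3,4\}$, and the lower left block of an element of $1+Y$ has rank at most one. So the minor vanishes on $\overline{\Sigma_\alpha}$.

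For $c=(e_{21}+e_{43})z^{-1}$ and $d=e_{32}z^{-1}$, however,
$$(1+d)(1+c)(1+d)=1+c+2d+(e_{31}+e_{42})z^{-2},$$
and the minor equals $z^{-4}$. So (H2) holds.

By Proposition 6.2(1), $\xi$ is killed by the nonzero element $1-s_3s_2^{-1}q^2$. It is therefore killed by the product of the Weyl conjugates of this element, which is a nonzero element of $R$. By (6.1), $\xi_G$ is an $R$-torsion class.

Since $\zeta$ is transcendental, (6.1) also shows that no nonzero element of $\mathbb Z[q^{\pm1}]$ kills $\xi_G$. Thus $\xi_G$ is nonzero in $K\otimes\mathbb Q(q)$. ∎

## 7. Proof of Proposition C

Let $Z=Z(v,v')$ be arbitrary, and let $T\subset G$ be a maximal torus. As in §6.2, $K^G(Z)$ is a direct summand of $K^T(Z)$. So it suffices to show that $q-\zeta$ is injective on the localization of $K^T(Z)\otimes\mathbb C$ at each point $\gamma\in T$.

This is clear unless $q(\gamma)=\zeta$. In that case, (L) allows us to replace $Z$ by $Z^\gamma$.

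Let $T_0$ be the identity component of the closed subgroup generated by $\gamma$. It acts trivially on $Z^\gamma$, so $K^T(Z^\gamma)\otimes\mathbb C$ is graded by the character lattice of $T_0$. Since $\zeta$ has infinite order, $q$ is nontrivial on $T_0$. Thus multiplication by $q$ is a homogeneous automorphism of nonzero degree. Such an operator has no eigenvector in a vector space graded by a lattice. ∎
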